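\documentclass[10pt,a4paper,reqno]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Mcal}{\mathcal M}
\title{\Large Metrics of closed $G_2$-structures:\\ prescribed scalar curvature and generic uniqueness}
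\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the image and the fibres of the map which sends a closed $G_2$-structure to its metric. On a compact seven-manifold, we prove that every smooth function strictly below the scalar curvature of a closed $G_2$-structure is exactly the scalar curvature of a smooth closed $G_2$-structure which is cohomologous and arbitrarily $C^0$-close to the given one. Consequently every negative function occurs on every compact manifold that has a closed $G_2$-structure, and every deformation class contains structures of constant scalar curvature. For $f<0$, the $C^0$-closure of the structures with scalar curvature $f$ consists precisely of those with scalar curvature at least $f$. The linearized equation has real characteristics, which can be topologically unavoidable, and we solve the equation by a convex integration scheme that converges in $C^\infty$. We also prove that a generic closed $G_2$-structure is determined up to sign by its metric, even locally.
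\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}
A positive three-form on a seven-manifold determines a Riemannian metric, and requiring the form to be closed restricts this metric in ways that are only partly understood. There are two basic questions about the map which sends a closed $G_2$-structure to its metric: what does its image contain, and how large are its fibres? On a compact oriented manifold, Pindiprolu \cite{Pind} proved that this map is proper, that its image is closed and nowhere dense, and that its fibres are finite unions of real projective algebraic sets. In this paper we solve the prescribed scalar curvature problem within the image for all strictly negative functions. In particular, we obtain closed $G_2$-structures of constant scalar curvature. We also show that the generic fibre is a single point.

Our pointwise model is the form
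\[
 \varphi_\star=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}
\]
on $\R^7$, with stabilizer $G_2$. A three-form $\varphi$ is positive when it is linearly equivalent to $\varphi_\star$. It induces a metric $g_\varphi$ and an orientation through $\iota_X\varphi\wedge\iota_Y\varphi\wedge\varphi=6g_\varphi(X,Y)\vol_\varphi$, and hence a four-form $\psi=*\varphi$. The form $-\varphi$ induces the same metric and the opposite orientation. Two-forms split orthogonally into
\[
 \Lambda^2_7=\{\iota_X\varphi\},\qquad
 \Lambda^2_{14}=\{B:B\wedge\psi=0\}=\{B:B\wedge\varphi=-{*B}\}\cong\mathfrak g_2 .
\]

Throughout, $M$ is a compact connected seven-manifold without boundary, and all forms are smooth. A closed $G_2$-structure is a positive three-form with $d\varphi=0$. Its torsion is the section $\tau$ of $\Lambda^2_{14}$ defined by $d\psi=\tau\wedge\varphi$, and the structure is torsion-free when $\tau=0$. Bryant's formula \cite{Bryant} gives
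\begin{equation}\label{eq:scal}
 \Scal(g_\varphi)=-\tfrac12|\tau|^2 .
\end{equation}
By a \emph{deformation class} we mean a path component of the space of closed $G_2$-structures in one de Rham class.

\subsection{The scalar curvature}
Formula \eqref{eq:scal} forces the scalar curvature to be nonpositive. Our main result says that it can be lowered to any prescribed function.

\begin{mainresult}\label{main:A}
Let $\varphi_0$ be a closed $G_2$-structure on $M$, and let $f$ be a smooth function with $f<\Scal(g_{\varphi_0})$ everywhere. For every $\delta>0$ there is a smooth two-form $\beta$ with $\|\beta\|_{C^1}\le\delta$ such that $\varphi=\varphi_0+d\beta$ is a closed $G_2$-structure in the deformation class of $\varphi_0$ and
\[
 \Scal(g_\varphi)=f .
\]
The norm $\|\beta\|_{C^2}$ can be bounded independently of $\delta$.
\end{mainresult}

By interpolation, these solutions approach $\varphi_0$ in $C^{0,\alpha}$ for every $\alpha<1$. They cannot approach it in $C^1$, since \eqref{eq:scal} depends only on the first jet of $\varphi$. For a deformation class $\mathcal D$, put
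\[
 \sigma(\mathcal D)=\sup_{\varphi\in\mathcal D}\ \min_M\Scal(g_\varphi)\le0 .
\]

\begin{mainresult}\label{main:B}
Suppose that $M$ admits a closed $G_2$-structure.
\begin{enumerate}
\item Every strictly negative smooth function on $M$ is the scalar curvature of a closed $G_2$-structure.
\item Every deformation class $\mathcal D$ contains a structure of constant scalar curvature $c$ for each $c<\sigma(\mathcal D)$, and contains none for $c>\sigma(\mathcal D)$.
\item If $\mathcal D$ contains a torsion-free structure, then every strictly negative smooth function is the scalar curvature of a member of $\mathcal D$.
\item For a smooth function $f<0$, the $C^0$-closure of $\{\varphi:\Scal(g_\varphi)=f\}$ in the space of closed $G_2$-structures is $\{\varphi:\Scal(g_\varphi)\ge f\}$.
\end{enumerate}
\end{mainresult}

Thus every compact manifold with holonomy $G_2$ carries closed $G_2$-structures of any constant negative scalar curvature, cohomologous and arbitrarily $C^0$-close to its torsion-free form. The Ricci tensor behaves very differently. On a compact manifold, a closed $G_2$-structure with Einstein metric is torsion-free, by Cleyton--Ivanov \cite{CI} and Bryant \cite{Bryant}, and Payne \cite{Payne} showed that the Ricci curvature cannot be negative definite everywhere. Constant scalar curvature does occur in rigid situations, for instance on compact locally homogeneous examples and on compact extremally Ricci-pinched ones \cite{Bryant,Kennon}.

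For arbitrary Riemannian metrics, the prescribed scalar curvature problem was solved by Kazdan--Warner \cite{KW}. Lohkamp \cite{Lohkamp} showed that $C^0$-small changes of the metric lower the scalar curvature to within any given error of a prescribed function, while Gromov \cite{Gromov} and Bamler \cite{Bamler} showed that lower bounds survive $C^0$ limits. The closest earlier work with a closed defining form is that of Kim--Sung \cite{KS}, who realize a large class of functions by almost K\"ahler metrics after deforming the symplectic form.

The two usual ways to reach an exact solution are unavailable here. A nonconstant conformal change destroys closedness. Moreover, the linearized equation need not be underdetermined elliptic, and on some manifolds it is never so; see Remark \ref{rem:char}. We therefore do not invert the linearization. We first obtain an approximate solution using Nash's spirals \cite{Nash54}, and then remove the error by adding oscillations in non-characteristic directions only. This second step uses mollification as in Conti--De Lellis--Sz\'ekelyhidi \cite{CDS} and K\"all\'en's iteration for the amplitude \cite{Kallen}. Oscillatory errors are removed by geometric optics, in the same spirit as the repeated integration by parts of Cao--Hirsch--Inauen \cite{CHI}. In those works the limit has finite regularity. For our equation, all errors that are linear or quadratic in the oscillation can be removed to any order. The frequencies can then grow more slowly than every power of the inverse error, and the limit is smooth.

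We do not decide which manifolds admit closed $G_2$-structures, or whether $\sigma(\mathcal D)$ is attained. Functions with zeros are also left open. They are subject to further restrictions, and Remark \ref{rem:zeros} shows that part (1) of Theorem \ref{main:B} is false for nonpositive functions.

\subsection{The generic fibre}
Distinct closed forms can have the same metric and orientation. Torsion-free examples were studied by Grigorian \cite{Grigorian} and Lin \cite{Lin}, and Pindiprolu \cite{Pind} found compact examples with nonzero torsion whose fibre consists of four circles. Our last result shows that all such examples are exceptional.

\begin{mainresult}\label{main:C}
There is a set $\mathcal U$ of closed $G_2$-structures on $M$, open in the $C^\infty$ topology and dense in every deformation class, with the following property. If $\varphi\in\mathcal U$, and $\varphi'$ is a closed $G_2$-structure on a connected open set $U\subset M$ with $g_{\varphi'}=g_\varphi|_U$, then $\varphi'=\pm\varphi|_U$.
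\end{mainresult}

For $\varphi\in\mathcal U$, the fibre over its metric and orientation is therefore $\{\varphi\}$, and every local isometry of $g_\varphi$ preserves $\varphi$ up to sign. The proof is a dimension count on jets. It starts from the linearized fixed-metric equation $d(\iota_X\psi)=0$ of \cite{Pind}, but does not use harmonic spinors.

Section \ref{sec:scal} proves Theorems \ref{main:A} and \ref{main:B}, with the main analytic step in Proposition \ref{prop:stage}. Section \ref{sec:fibre} proves Theorem \ref{main:C} and uses only the linear algebra of Subsection \ref{sec:symbol}.

\section{Closed $G_2$-structures with prescribed scalar curvature}\label{sec:scal}
\subsection{The symbol of the torsion}\label{sec:symbol}
For an endomorphism $A$ and a covariant tensor $\alpha$, write $A\cdot\alpha$ for the derivative of $(e^{tA})^*\alpha$ at $t=0$. If $A(v)=\xi(v)X$ and $\alpha$ is a form, then $A\cdot\alpha=\xi\wedge\iota_X\alpha$.

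Let $\varphi$ be a positive form on a vector space, and let $\xi$ be a nonzero covector with dual vector $\xi^\sharp$. Set
\[
 \hh_\xi=\{B\in\Lambda^2_{14}:\iota_{\xi^\sharp}B=0\}.
\]
This is the Lie algebra of the stabilizer of $\xi$ in $G_2$. It is a copy of $\mathfrak{su}(3)$, so it has dimension eight. Let $P_\xi:\Lambda^2\to\hh_\xi$ be the orthogonal projection. Taking orthogonal complements in the definition gives
\begin{equation}\label{eq:kerP}
 \ker P_\xi=\xi\wedge\Lambda^1+\Lambda^2_7 .
\end{equation}

The map $\Theta(\varphi)=\psi$ commutes with linear isomorphisms, so $D\Theta_\varphi(A\cdot\varphi)=A\cdot\psi$. On $\Lambda^3_{27}=\{\eta:\eta\wedge\varphi=0,\ \eta\wedge\psi=0\}$ its derivative is $-*$, see \cite{Bryant}. Now let $\varphi$ be a closed $G_2$-structure and $\nabla$ any torsion-free connection. We have $\tau=-{*d\psi}$ and $d\psi=\sum_ie^i\wedge D\Theta_\varphi(\nabla_{e_i}\varphi)$. Hence
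\[
 \tau=\mathcal T_\varphi(\nabla\varphi),\qquad
 \mathcal T_\varphi(\xi\otimes\eta)=-{*}\bigl(\xi\wedge D\Theta_\varphi(\eta)\bigr),
\]
where the linear map $\mathcal T_\varphi$ depends smoothly on the value of $\varphi$.

\begin{lemma}\label{lem:symbol}
For every two-form $B$, we have $\mathcal T_\varphi\bigl(\xi\otimes(\xi\wedge B)\bigr)=|\xi|^2P_\xi B$.
\end{lemma}
\begin{proof}
If $B\in\xi\wedge\Lambda^1$, then $\xi\wedge B=0$. If $B=\iota_X\varphi$, then $D\Theta_\varphi(\xi\wedge B)=\xi\wedge\iota_X\psi$, whose product with $\xi$ vanishes. By \eqref{eq:kerP} it remains to consider $B\in\hh_\xi$. In this case $\xi\wedge B\wedge\psi=0$, and $\xi\wedge B\wedge\varphi=-\xi\wedge*B=0$ because $\iota_{\xi^\sharp}B=0$. Thus $\xi\wedge B\in\Lambda^3_{27}$, and the left-hand side equals
\[
 *\bigl(\xi\wedge*(\xi\wedge B)\bigr)=\iota_{\xi^\sharp}(\xi\wedge B)=|\xi|^2B .\qedhere
\]
\end{proof}

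For the rest of this section, fix $\varphi_0$ and $f$ as in Theorem \ref{main:A}. Let $\nabla$ be the Levi--Civita connection of $g_0=g_{\varphi_0}$, and put $\|u\|_k=\max_{i\le k}\sup_M|\nabla^iu|_{g_0}$. Choose $\delta_0>0$ so that $|\nabla\beta|_{g_0}\le2\delta_0$ forces $\varphi_0+d\beta$ to be positive, with metric between $\frac12g_0$ and $2g_0$. Write $E(\beta)=|\tau|^2$ for the squared torsion norm of $\varphi_0+d\beta$, measured in its own metric, and put $F=-2f$. By \eqref{eq:scal}, we must solve
\[
 E(\beta)=F,\qquad\text{given that}\qquad 0\le E(0)<F .
\]

Let $\Jcal$ be the bundle of two-jets of two-forms, and let $\Jcal^+\subset\Jcal$ be the open set on which $\varphi_0+d\beta$ is positive. The form $\varphi_0+d\beta$, its torsion and $E$ are smooth functions on $\Jcal^+$. If we add $\xi\otimes\xi\otimes A$ to $\nabla^2\beta$ and keep $\beta$ and $\nabla\beta$ fixed, the positive form does not change, while Lemma \ref{lem:symbol} gives
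\begin{equation}\label{eq:shift}
 \tau\longmapsto\tau+|\xi|^2P_\xi A .
\end{equation}
The symbol of the linearization of $E$ is therefore $A\mapsto2|\xi|^2\langle P_\xi\tau,A\rangle$. We call $\xi$ \emph{non-characteristic} at a jet if $\xi\ne0$ and $P_\xi\tau\ne0$. This condition is open and invariant under rescaling $\xi$. Whenever $\tau\ne0$ there is a non-characteristic covector: a two-form in dimension seven has a kernel, and $P_\xi\tau=\tau$ when $\xi^\sharp$ lies in it.

\begin{remark}\label{rem:char}
Characteristic directions cannot be avoided in general. At each point, $\tau$ is conjugate under $G_2$ to $t_1e^{12}+t_2e^{34}+t_3e^{56}$, with $t_1+t_2+t_3=0$ and $|t_1|\ge|t_2|\ge|t_3|$. If $|t_2|=|t_3|$, then $\tau=t_2(\iota_{e_7}\varphi_\star-3e^{12})$, and $P_{e^1}\tau=0$ by \eqref{eq:kerP}. Suppose that every nonzero covector on $M$ is non-characteristic. Then $|t_2|>|t_3|$ everywhere, so $e_1,\ldots,e_4$ span a subbundle $W\subset TM$. The torsion gives $W$ a complex structure with K\"ahler form $\pm(e^{12}-e^{34})$, and contraction with $\varphi$ identifies $W^\perp$ with $\mathfrak{su}(W)$. Hence $p_1(M)=2c_1(W)^2-6c_2(W)$ modulo torsion. If $b_2(M)=0$, it follows that $p_1(M)$ is divisible by three modulo torsion. This fails for many of the two-connected $G_2$-manifolds in \cite{CHNP}. The remark is not used below.
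\end{remark}

\subsection{Approximate solutions}
We first bring $E(\beta)$ close to $F$, leaving a small and almost constant deficit. It is important that the $C^2$ bound does not depend on the size of this deficit.

\begin{proposition}\label{prop:approx}
There is a constant $K\ge1$ such that, whenever $0<\eps<\min_M(F-E(0))$ and $0<\delta\le\delta_0$, there is a two-form $\beta$ with
\[
 \|\beta\|_1\le\delta,\qquad\|\beta\|_2\le K,\qquad\|E(\beta)-F+\eps\|_0\le\eps^{6/5}.
\]
\end{proposition}
\begin{proof}
Cover $M$ by open coordinate balls $U_1,\ldots,U_m$, and choose $\rho_j\in C_c^\infty(U_j)$ with $\sum\rho_j^2=1$. Put $a_j=\rho_j(F-\eps-E(0))^{1/2}$. Starting from $\beta=0$, we make $m$ successive modifications, the $j$th of which increases $E$ by approximately $a_j^2$.

Let $\tau$, $\hh_\xi$ and the norms refer to the structure obtained after $j-1$ modifications. Take $\xi=dx_1$, where $x_1$ is the first coordinate on $U_j$. The spaces $\hh_\xi$ form a bundle of rank eight over the ball $U_j$. In an orthonormal trivialization, $P_\xi\tau$ is a smooth map from a seven-manifold to $\R^8$, so its image has measure zero. Subtracting a small constant outside this image gives a nowhere zero section $s$ as close to $P_\xi\tau$ as we wish. The orthogonal complement of $s$ in $\hh_\xi$ is trivial over $U_j$, so it has orthonormal sections $B,B'$. Set
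\[
 Y=a_j\bigl(\cos(Nx_1)B+\sin(Nx_1)B'\bigr),\qquad\gamma=-N^{-2}|\xi|^{-2}Y .
\]
As $N\to\infty$, we have $\|\gamma\|_1=O(N^{-1})$ and $\nabla^2\gamma=|\xi|^{-2}\xi\otimes\xi\otimes Y+O(N^{-1})$. By \eqref{eq:shift}, the torsion after adding $\gamma$ is $\tau+Y+O(N^{-1})$. Therefore
\[
 E(\beta+\gamma)=E(\beta)+a_j^2+2\langle P_\xi\tau-s,Y\rangle+O(N^{-1}).
\]
Choosing first $s$ and then $N$, we make the last two terms together at most $\eps^{6/5}/m$ in absolute value, and we arrange $\|\gamma\|_1\le\delta/m$. All the metrics involved lie between $\frac12g_0$ and $2g_0$. Thus for large $N$ we also have $\|\gamma\|_2\le C\|F\|_0^{1/2}+1$, with an absolute constant $C$. Since $\sum a_j^2=F-\eps-E(0)$, the result follows with $K=m(C\|F\|_0^{1/2}+1)$.
\end{proof}

\subsection{Oscillatory corrections}
We next choose phases and directions of oscillation, once and for all. Let $\Kcal\subset\Jcal^+$ be the compact set of jets satisfying
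\[
 |\beta|_{g_0}\le2\delta_0,\qquad|\nabla\beta|_{g_0}\le2\delta_0,\qquad|\nabla^2\beta|_{g_0}\le3K,\qquad E\ge\tfrac12\min_MF .
\]

\begin{lemma}\label{lem:phases}
There are functions $\theta_1,\ldots,\theta_n\in C^\infty(M)$, functions $\chi_j\in C_c^\infty(\Jcal^+)$, and two-forms $B_j$ depending smoothly on the jet in a neighbourhood of $\supp\chi_j$, with the following properties.
\begin{enumerate}
\item $\sum_j\chi_j^2=1$ on $\Kcal$.
\item $B_j$ is a unit element of $\hh_{d\theta_j}$ orthogonal to $\tau$.
\item At each jet in $\supp\chi_j$, the covector $d\theta$ is non-characteristic for every $\theta$ in
\[
 \mathcal P_j=\{\theta_j,\,2\theta_j\}\cup\{\theta_j\pm\theta_l:l<j\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
At a jet in $\Kcal$ the torsion is nonzero, so we can choose $\theta\in C^\infty(M)$ whose differential is non-characteristic there. It remains so at nearby jets, where $\hh_{d\theta}\cap\tau^\perp$ is a smooth bundle of rank seven and has a local unit section. Cover $\Kcal$ by finitely many such neighbourhoods, and choose the $\chi_j$ with compact supports in them. This gives (1) and (2). For $j=2,\ldots,n$ in turn, multiply $\theta_j$ by a large constant. This does not change $\hh_{d\theta_j}$. On the compact set $\supp\chi_j$, it makes the directions of $d\theta_j\pm d\theta_l$, for $l<j$, arbitrarily close to that of $d\theta_j$. This gives (3).
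\end{proof}

We use the standard smoothing operators and interpolation inequalities on a compact manifold \cite{Nash56,Hormander}. There are linear operators $S_\nu$ on two-forms, for $\nu\ge1$, such that for integers $0\le k\le l$,
\begin{equation}\label{eq:smoothing}
 \|S_\nu u\|_l\le C\nu^{l-k}\|u\|_k,\qquad\|u-S_\nu u\|_k\le C\nu^{k-l}\|u\|_l .
\end{equation}
We also have $\|u\|_k\le C\|u\|_0^{1-k/l}\|u\|_l^{k/l}$ for $l\ge1$. The constants depend on $k$ and $l$, but not on $u$ or $\nu$.

The following proposition replaces the deficit $\eps$ by $\eps^{6/5}$. It raises the frequency by the factor $\eps^{-6/R}$, where $R$ may be arbitrarily large.

\begin{proposition}\label{prop:stage}
For every integer $R\ge1$ there is $\eps(R)\in(0,1)$ with the following property. Let $0<\eps\le\eps(R)$ and $\lambda\ge1$, and suppose that
\begin{equation}\label{eq:hyp}
 \|\beta\|_1\le\delta_0,\qquad\|\beta\|_2\le2K,\qquad\|\beta\|_{R+2}\le\lambda^R,\qquad\|E(\beta)-F+\eps\|_0\le\eps^{6/5}.
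\end{equation}
Put $\eps'=\eps^{6/5}$ and $\lambda'=\lambda\eps^{-6/R}$. Then there is a smooth two-form $\beta'$ such that
\begin{align}
 \|E(\beta')-F+\eps'\|_0&\le(\eps')^{6/5},\label{eq:c1}\\
 \|\beta'-\beta\|_{k+2}&\le\eps^{1/3}(\lambda')^k\qquad(0\le k\le R),\label{eq:c2}\\
 \|\beta'\|_{k+2}&\le(\lambda')^k\qquad\qquad(k=R,\ R+1).\label{eq:c3}
\end{align}
\end{proposition}
\begin{proof}
Set
\[
 \kappa=\eps^{2/R},\qquad\nu=\lambda/\kappa,\qquad\mu=\nu/\kappa,
\]
so that $\kappa^R=\eps^2$ and $\lambda'=\mu/\kappa$. Constants may depend on $R$, on the order of the norm being estimated, and on the data fixed above. They never depend on $\eps$, $\lambda$ or $\beta$. We shall decrease $\eps(R)$ finitely many times. For $t>0$, write
\[
 u=O_\nu(t)\qquad\text{if}\qquad\|u\|_k\le C_k\,t\,\nu^k\ \text{ for all }k\ge0 .
\]
These bounds multiply under products, and differentiation replaces $t$ by $t\nu$.

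\smallskip\noindent\emph{Step 1: smoothing.}
Let $\bar\beta=S_\nu\beta$. By \eqref{eq:smoothing} and \eqref{eq:hyp},
\begin{equation}\label{eq:bar}
 \|\bar\beta-\beta\|_{k+2}\le C\eps^2\nu^k\quad(0\le k\le R),\qquad
 \|\bar\beta\|_{k+2}\le C_k\nu^k\quad(k\ge0).
\end{equation}
In particular $\|E(\bar\beta)-E(\beta)\|_0\le C\eps^2$, and for small $\eps$ the two-jet of $\bar\beta$ takes values in $\Kcal$. By the chain rule, any fixed smooth function on $\Jcal^+$, evaluated on this jet, is $O_\nu(1)$. From now on $\tau$, $P_\xi$, $\chi_j$, $B_j$ and the inner products are evaluated on the jet of $\bar\beta$. Let $Z_j\subset M$ be the closed set where this jet lies in $\supp\chi_j$.

We want to increase $E(\bar\beta)$ by
\[
 h=F-\eps'-E(\bar\beta).
\]
For small $\eps$ we have $\|h-\eps\|_0\le3\eps^{6/5}$, and also $h-\eps=O_\nu(1)$. Interpolating between the norms of orders $0$ and $6k$ gives $\|h-\eps\|_k\le C_k\eps\nu^k$. Thus
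\begin{equation}\label{eq:h}
 h/\eps=O_\nu(1),\qquad\tfrac12\le h/\eps\le2 .
\end{equation}

\smallskip\noindent\emph{Step 2: the linearization on oscillating forms.}
Taylor's formula in the fibres of $\Jcal$ gives, when $\|\gamma\|_2$ is small,
\begin{equation}\label{eq:taylor}
 \|E(\bar\beta+\gamma)-E(\bar\beta)-L\gamma-Q(\gamma,\gamma)\|_0\le C\|\gamma\|_2^3 .
\end{equation}
Here $L$ is linear and $Q$ is symmetric bilinear in the two-jets of the arguments, with coefficients that are $O_\nu(1)$. Extend $L$, $Q$ and the inner product complex-linearly in each argument.

For $\theta\in\mathcal P_j$ and a complex two-form $A$, write
\[
 [A]_\theta=\mu^{-2}e^{i\mu\theta}A,\qquad\xi=d\theta .
\]
If $A=O_\nu(t)$, then $\|[A]_\theta\|_{k+2}\le C_kt\mu^k$. The two-jet of $[A]_\theta$ is $e^{i\mu\theta}$ times the sum of the pure second-order term $-\xi\otimes\xi\otimes A$ and a term which is $O_\nu(\kappa t)$. Indeed, every remaining term contains a factor $\mu^{-1}\le\kappa$, and each derivative falling on $A$ comes with its own factor $\mu^{-1}$. By \eqref{eq:shift},
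\begin{equation}\label{eq:L}
 L[A]_\theta=e^{i\mu\theta}L_\theta A,\qquad
 L_\theta A=-2|\xi|^2\langle P_\xi\tau,A\rangle+L'_\theta A,
\end{equation}
where $L'_\theta$ is a linear differential operator taking $O_\nu(t)$ to $O_\nu(\kappa t)$. Similarly, for $A=O_\nu(t)$, $A'=O_\nu(t')$ and phases $\theta,\theta'$ among the $\pm\theta_j$,
\begin{equation}\label{eq:Q}
 e^{-i\mu(\theta+\theta')}Q\bigl([A]_\theta,[A']_{\theta'}\bigr)
 =|\xi|^2|\xi'|^2\langle P_\xi A,P_{\xi'}A'\rangle+O_\nu(\kappa tt').
\end{equation}

Fix $\theta\in\mathcal P_j$. For a complex function $u$ supported in $Z_j$, put
\[
 G_\theta u=-\frac{u\,P_\xi\tau}{2|\xi|^2|P_\xi\tau|^2},
\]
extended by zero. By Lemma \ref{lem:phases}(3), the factor multiplying $u$ agrees near $\supp\chi_j$ with a fixed smooth function on $\Jcal^+$. Hence $G_\theta$ takes $O_\nu(t)$ to $O_\nu(t)$. It does not enlarge supports, and $L_\theta G_\theta u=u+L'_\theta G_\theta u$. The truncated Neumann series
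\[
 H_\theta=G_\theta\sum_{r=0}^{R-1}(-L'_\theta G_\theta)^r
\]
therefore does not enlarge supports either, and for $u=O_\nu(t)$ supported in $Z_j$ it satisfies
\begin{equation}\label{eq:H}
 H_\theta u=O_\nu(t),\qquad L_\theta H_\theta u=u+O_\nu(\kappa^Rt).
\end{equation}

\smallskip\noindent\emph{Step 3: the main oscillation.}
For a real function $a=O_\nu(t)$, set
\[
 A_j^0(a)=a\,\chi_j\,|d\theta_j|^{-2}B_j,\qquad
 A_j(a)=A_j^0(a)-H_{\theta_j}L_{\theta_j}A_j^0(a).
\]
These forms are linear in $a$ and supported in $Z_j$. Since $B_j\in\hh_{d\theta_j}$ is orthogonal to $\tau$, the leading term of $L_{\theta_j}A_j^0(a)$ in \eqref{eq:L} vanishes. Together with \eqref{eq:H}, this gives
\begin{equation}\label{eq:A}
 A_j(a)=A_j^0(a)+O_\nu(\kappa t),\qquad L_{\theta_j}A_j(a)=O_\nu(\kappa^Rt).
\end{equation}
Define the real two-form
\[
 \gamma_1=2\Real\sum_j[A_j(a)]_{\theta_j}.
\]
Then $\|L\gamma_1\|_0\le C\kappa^Rt$. The conjugate of $[A]_\theta$ is $[\overline A]_{-\theta}$, so expanding the quadratic term by \eqref{eq:Q} gives
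\begin{equation}\label{eq:Qexp}
 Q(\gamma_1,\gamma_1)=\Mcal(a,a)+2\Real\sum_j\sum_{\theta\in\mathcal P_j\setminus\{\theta_j\}}e^{i\mu\theta}u_{j,\theta}.
\end{equation}
Here $u_{j,\theta}=O_\nu(t^2)$ is supported in $Z_j$, and the non-oscillatory term comes from the symmetric bilinear operator
\[
 \Mcal(a,a')=2\Real\sum_jQ\Bigl([A_j(a)]_{\theta_j},\bigl[\overline{A_j(a')}\bigr]_{-\theta_j}\Bigr).
\]
By \eqref{eq:Q}, \eqref{eq:A}, and parts (1) and (2) of Lemma \ref{lem:phases},
\[
 \Mcal(a,a')=2aa'+\Mcal'(a,a'),
\]
where $\Mcal'$ is symmetric bilinear, and $\Mcal'(a,a')=O_\nu(\kappa tt')$ whenever $a=O_\nu(t)$ and $a'=O_\nu(t')$.

\smallskip\noindent\emph{Step 4: the amplitude.}
Define positive functions $b_0,\ldots,b_R$ by
\[
 2b_0^2=h/\eps,\qquad2b_{r+1}^2=h/\eps-\Mcal'(b_r,b_r).
\]
For small $\eps$, induction and \eqref{eq:h} show that $\|\Mcal'(b_r,b_r)\|_0\le\frac14$ at each of these finitely many steps. Hence the $b_r$ are well defined, satisfy $b_r^2\ge\frac18$, and are $O_\nu(1)$. We have $b_1-b_0=O_\nu(\kappa)$, and for $r\ge1$,
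\[
 2(b_{r+1}+b_r)(b_{r+1}-b_r)=-\Mcal'(b_r+b_{r-1},\,b_r-b_{r-1}).
\]
It follows that $b_r-b_{r-1}=O_\nu(\kappa^r)$. Consequently
\[
 \Mcal(b_R,b_R)-h/\eps=\Mcal'(b_R+b_{R-1},\,b_R-b_{R-1})=O_\nu(\kappa^{R+1}).
\]
We take $a=\eps^{1/2}b_R$ in Step 3. Then $t=\eps^{1/2}$ and $\Mcal(a,a)=h+O_\nu(\kappa^R\eps)$.

\smallskip\noindent\emph{Step 5: the new two-form.}
To cancel the oscillating part of \eqref{eq:Qexp}, put
\[
 \gamma_2=-2\Real\sum_j\sum_{\theta\in\mathcal P_j\setminus\{\theta_j\}}[H_\theta u_{j,\theta}]_\theta,
 \qquad\beta'=\bar\beta+\gamma_1+\gamma_2 .
\]
For all $k\ge0$,
\begin{equation}\label{eq:gamma}
 \|\gamma_1\|_{k+2}\le C_k\eps^{1/2}\mu^k,\qquad\|\gamma_2\|_{k+2}\le C_k\eps\mu^k .
\end{equation}
Equations \eqref{eq:H}--\eqref{eq:Qexp} and the choice of $a$ give
\[
 \|L\gamma_1+L\gamma_2+Q(\gamma_1,\gamma_1)-h\|_0\le C\kappa^R\eps^{1/2}=C\eps^{5/2}.
\]
The other terms in \eqref{eq:taylor} are $2Q(\gamma_1,\gamma_2)$, $Q(\gamma_2,\gamma_2)$ and the cubic remainder. By \eqref{eq:gamma}, each is bounded by $C\eps^{3/2}$. Since $E(\bar\beta)+h=F-\eps'$, we obtain
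\[
 \|E(\beta')-F+\eps'\|_0\le C\eps^{3/2}.
\]
This implies \eqref{eq:c1} for small $\eps$, because $3/2>36/25$. Finally, \eqref{eq:bar} and \eqref{eq:gamma} give
\[
 \|\beta'-\beta\|_{k+2}\le C\eps^{1/2}\mu^k\quad(0\le k\le R),\qquad
 \|\beta'\|_{k+2}\le C_k\mu^k=C_k\kappa^k(\lambda')^k\quad(k\ge0).
\]
One more decrease of $\eps(R)$ absorbs the constants and proves \eqref{eq:c2} and \eqref{eq:c3}.
\end{proof}

\subsection{Smooth convergence and its consequences}
The estimate \eqref{eq:c3} allows us to increase $R$ during the iteration. This is what makes the limit smooth.

\begin{proof}[Proof of Theorem \ref{main:A}]
We may assume $\delta\le\delta_0$. Let $\eps_{j+1}=\eps_j^{6/5}$, with $\eps_0>0$ so small that
\[
 \eps_0\le\eps(1),\qquad\eps_0<\min_M(F-E(0)),\qquad\sum_{j\ge0}\eps_j^{1/3}\le\min(\delta/2,K).
\]
Proposition \ref{prop:approx} gives $\beta_0$ with $\|\beta_0\|_1\le\delta/2$, $\|\beta_0\|_2\le K$ and $\|E(\beta_0)-F+\eps_0\|_0\le\eps_0^{6/5}$. Set $R_0=1$ and $\lambda_0=\max(1,\|\beta_0\|_3)$. Put $R_{j+1}=R_j+1$ if $\eps_{j+1}\le\eps(R_j+1)$, and $R_{j+1}=R_j$ otherwise. Then $\eps_j\le\eps(R_j)$ for all $j$, and $R_j\to\infty$. Finally, put $\lambda_{j+1}=\lambda_j\eps_j^{-6/R_j}$.

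Define $\beta_{j+1}$ by applying Proposition \ref{prop:stage} to $\beta_j$ with parameters $R_j,\eps_j,\lambda_j$. The hypotheses \eqref{eq:hyp} persist. Indeed, \eqref{eq:c2} with $k=0$ and the choice of $\eps_0$ give $\|\beta_j\|_1\le\delta$ and $\|\beta_j\|_2\le2K$. The third hypothesis follows from \eqref{eq:c3}, and the fourth is \eqref{eq:c1}.

Since $R_j\to\infty$, we have
\[
 \frac{\log\lambda_{j+1}}{\log(1/\eps_j)}
 =\frac{\log\lambda_0}{\log(1/\eps_j)}+\sum_{i=0}^j\frac6{R_i}\Bigl(\frac56\Bigr)^{j-i}\longrightarrow0 .
\]
Fix $k$. For all large $j$ we have $k\le R_j$, and hence
\[
 \|\beta_{j+1}-\beta_j\|_{k+2}\le\eps_j^{1/3}\lambda_{j+1}^k\le\eps_j^{1/4}.
\]
Thus $\beta_j$ converges in $C^\infty$ to a two-form $\beta$ with $E(\beta)=F$, $\|\beta\|_1\le\delta$ and $\|\beta\|_2\le2K$. The forms $\varphi_0+t\,d\beta$ are positive for $0\le t\le1$, so they lie in one deformation class. Formula \eqref{eq:scal} completes the proof.
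\end{proof}

\begin{proof}[Proof of Theorem \ref{main:B}]
The form $t^3\varphi$ has metric $t^2g_\varphi$ and scalar curvature $t^{-2}\Scal(g_\varphi)$. For large $t$ this exceeds any given strictly negative function, so Theorem \ref{main:A} gives (1). If $c<\sigma(\mathcal D)$, some member of $\mathcal D$ has scalar curvature greater than $c$ everywhere, and Theorem \ref{main:A} applies. The second assertion in (2) follows from the definition of $\sigma$. For (3), apply Theorem \ref{main:A} to the torsion-free structure.

For (4), suppose first that $\Scal(g_\varphi)\ge f$. For $t>1$, the scalar curvature of $t^3\varphi$ is at least $t^{-2}f>f$. Thus $t^3\varphi$ lies in the closure by Theorem \ref{main:A}, and so does $\varphi$. Conversely, suppose that $\varphi_j\to\varphi$ uniformly and $\Scal(g_{\varphi_j})=f$. The metrics and the four-forms $\psi_j$ converge uniformly, so $d\psi_j\to d\psi$ as distributions. Since $d\psi_j$ is minus the Hodge dual of the torsion, $|d\psi_j|_{g_\varphi}\to\sqrt{-2f}$ uniformly. For every compactly supported test five-form $\zeta$, we obtain
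\[
 \Bigl|\int_M\langle d\psi,\zeta\rangle\vol_\varphi\Bigr|\le\int_M\sqrt{-2f}\,|\zeta|\vol_\varphi .
\]
Hence $|\tau|^2=|d\psi|^2\le-2f$ pointwise, which says that $\Scal(g_\varphi)\ge f$.
\end{proof}

\begin{remark}\label{rem:zeros}
By \eqref{eq:scal}, minus the scalar curvature is locally a sum of squares of smooth functions. Choose a smooth $f\le0$ such that, in some coordinates centred at a point, $-f$ is the Motzkin form
\[
 x_1^4x_2^2+x_1^2x_2^4+x_3^6-3x_1^2x_2^2x_3^2 .
\]
If $-f$ were a sum of squares of smooth functions, their cubic Taylor terms would express this form as a sum of squares of polynomials. That is impossible \cite[Chapter~6]{BCR}. Thus no closed $G_2$-structure has scalar curvature $f$.
\end{remark}

\section{The generic fixed-metric fibre}\label{sec:fibre}
\subsection{The linearized metric map}
Let $\varphi$ be a constant positive form on $\R^7$, and let $\Gcal_\varphi:\Lambda^3\to\operatorname{Sym}^2$ be the derivative of $\varphi\mapsto g_\varphi$. By equivariance, $\Gcal_\varphi(A\cdot\varphi)=A\cdot g_\varphi$. Its kernel is $\mathfrak{so}(7)\cdot\varphi=\{\iota_X\psi:X\in\R^7\}$, see \cite{Bryant}. Let $\mathcal Z_m$ be the space of closed three-forms on $\R^7$ whose coefficients are homogeneous polynomials of degree $m$. We apply $\Gcal_\varphi$ to these forms pointwise.

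\begin{lemma}\label{lem:inj}
The kernel of $\Gcal_\varphi$ on $\mathcal Z_m$ has dimension $14$ for $m=1$, and is zero for $m\ge2$.
\end{lemma}
\begin{proof}
An element of the kernel is $\iota_X\psi$ for a unique homogeneous vector field $X$ of degree $m$. Since $\psi$ is constant, this form is closed exactly when $\mathcal L_X\psi=0$. The stabilizer of $\psi$ in $\mathfrak{gl}(7,\R)$ is $\mathfrak g_2\subset\mathfrak{so}(7)$, so this means that the derivative of $X$ takes values in $\mathfrak g_2$. In particular $X$ is a Euclidean Killing field, and hence affine. For $m=1$ the solutions are the elements of $\mathfrak g_2$, and for $m\ge2$ there are none.
\end{proof}

The image of $\Gcal_\varphi$ on closed forms remembers the form $\varphi$ itself.

\begin{lemma}\label{lem:image}
Let $\varphi,\varphi'$ be constant positive forms with the same metric $g$. If $\Gcal_\varphi(\mathcal Z_m)=\Gcal_{\varphi'}(\mathcal Z_m)$ for some $m\ge3$, then $\varphi'=\pm\varphi$.
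\end{lemma}
\begin{proof}
Fix a unit covector $\xi$, let $\ell$ be the corresponding linear function, and put $H=\ker\xi$. For a constant two-form $B$, the form $\alpha=\ell^m\,\xi\wedge B$ lies in $\mathcal Z_m$. Choose $\alpha'\in\mathcal Z_m$ with $\Gcal_{\varphi'}\alpha'=\Gcal_\varphi\alpha$. For $v\in H$, the derivative $\partial_v\alpha'\in\mathcal Z_{m-1}$ lies in the kernel of $\Gcal_{\varphi'}$, so it vanishes by Lemma \ref{lem:inj}. Thus $\alpha'$ is $\ell^m$ times a constant form. Closedness makes this constant form divisible by $\xi$. We have proved
\begin{equation}\label{eq:incl}
 \Gcal_\varphi(\xi\wedge\Lambda^2)\subset\Gcal_{\varphi'}(\xi\wedge\Lambda^2).
\end{equation}

We compute the restrictions to $H$ of the tensors on the left. Write $\varphi=\xi\wedge\omega+\Real\Omega$, where $\omega=\iota_{\xi^\sharp}\varphi=g(J\,\cdot,\cdot)$ for an orthogonal complex structure $J$ on $H$, and $\Omega$ has type $(3,0)$. By \eqref{eq:kerP}, it suffices to consider $B\in\Lambda^2_7$ and $B\in\hh_\xi$. If $B=\iota_X\varphi$, then $\Gcal_\varphi(\xi\wedge B)=\xi\otimes X^\flat+X^\flat\otimes\xi$, which vanishes on $H\times H$. The elements of $\hh_\xi$ are the forms $B=\omega(S\,\cdot,\cdot)$, where $S$ is a trace-free symmetric endomorphism of $H$ commuting with $J$. Extend $S$ by zero on $\xi^\sharp$. Then $S\cdot\Omega=0$ and $S\cdot\omega=2B$, so
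\[
 \xi\wedge B=\tfrac12S\cdot\varphi,\qquad\Gcal_\varphi(\xi\wedge B)=g(S\,\cdot,\cdot).
\]
The restrictions to $H$ are therefore exactly the trace-free symmetric endomorphisms commuting with $J$. The same description holds for $\varphi'$, with its complex structure $J'$.

By \eqref{eq:incl}, every such $S$ commutes with $J'$. Every $J$-complex line is an eigenspace of some $S$, so it is preserved by $J'$, and $J'=\pm J$ on it. The space of complex lines is connected, so $J'=\pm J$ on $H$. This says that $\iota_{\xi^\sharp}\varphi'=\pm\iota_{\xi^\sharp}\varphi$. The unit sphere is connected as well, so the sign does not depend on $\xi$, and $\varphi'=\pm\varphi$.
\end{proof}

\subsection{Jets of isometric closed forms}
Let $J^k$ be the space of $k$-jets at the origin of closed positive three-forms on $\R^7$. It is the product of the open set of positive forms with $\mathcal Z_1\times\cdots\times\mathcal Z_k$. Define
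\[
 I_k=\{(p,p')\in J^k\times J^k:\ p\text{ and }p'\text{ induce the same }k\text{-jet of a metric},\ p'(0)\ne\pm p(0)\}.
\]
The map $\varphi\mapsto g_\varphi$ is smooth and semialgebraic, so its derivatives are semialgebraic, and so is $I_k$. We use the standard properties of semialgebraic dimension \cite[Section~2.8]{BCR}.

\begin{proposition}\label{prop:count}
For $k\ge2$, we have $\dim I_k\le\dim J^k+23-k$.
\end{proposition}
\begin{proof}
The positive forms with a given metric form a copy of $O(7)/G_2$, so $\dim I_0=\dim J^0+7$. For $m\ge1$, consider the truncation map $I_m\to I_{m-1}$ over a pair with constant terms $\varphi,\varphi'$. If $p_m,p'_m\in\mathcal Z_m$ are the terms of degree $m$, then the degree-$m$ part of the difference of the two metrics is
\[
 \Gcal_\varphi p_m-\Gcal_{\varphi'}p'_m+(\text{terms determined by the }(m-1)\text{-jets}).
\]
The fibre is therefore empty, or an affine space modelled on
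\[
 N_m=\{(\alpha,\alpha')\in\mathcal Z_m\times\mathcal Z_m:\Gcal_\varphi\alpha=\Gcal_{\varphi'}\alpha'\}.
\]
Lemma \ref{lem:inj} gives $\dim N_1\le\dim\mathcal Z_1+14$ and $\dim N_2\le\dim\mathcal Z_2$. For $m\ge3$, both maps are injective, so $N_m$ is isomorphic to the intersection of their images. These images have dimension $\dim\mathcal Z_m$, and they are distinct by Lemma \ref{lem:image}. Hence $\dim N_m\le\dim\mathcal Z_m-1$. Adding the bounds gives $\dim I_k\le\dim J^k+7+14-(k-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:C}]
Let $\Sigma\subset J^{31}$ be the closure of the projection of $I_{31}$ to the first factor. By Proposition \ref{prop:count}, it is a closed semialgebraic set of codimension at least eight. It is invariant under changes of coordinates, so it defines a closed subset $\Sigma_M$ of the bundle of $31$-jets of closed positive forms on $M$. Over each chart, $\Sigma_M$ is a finite union of submanifolds of codimension at least eight. Let $\mathcal U$ be the set of closed $G_2$-structures whose $31$-jet avoids $\Sigma_M$ at every point. It is open because $M$ is compact.

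To prove density, fix a closed $G_2$-structure $\varphi$. Choose a finite-dimensional space $\mathcal B$ of two-forms whose $32$-jets span the full jet space at every point of $M$. Let $\mathcal B_0\subset\mathcal B$ be a ball about zero on which $\varphi+d\beta$ is positive. By the Poincar\'e lemma for polynomial forms, the map
\[
 M\times\mathcal B_0\ni(x,\beta)\longmapsto j^{31}_x(\varphi+d\beta)
\]
is a submersion into the bundle of jets of closed positive forms. The inverse image of $\Sigma_M$ is thus a finite union of submanifolds of dimension at most $7+\dim\mathcal B-8$. Its projection to $\mathcal B_0$ has measure zero. Hence $\varphi+d\beta\in\mathcal U$ for almost every $\beta\in\mathcal B_0$, and these forms lie in the deformation class of $\varphi$.

Finally, let $\varphi\in\mathcal U$, and let $\varphi'$ be a closed $G_2$-structure with the same metric on a connected open set $U$. If $\varphi'(x)\ne\pm\varphi(x)$ at some $x\in U$, the two $31$-jets at $x$ would form a point of $I_{31}$, contrary to the definition of $\mathcal U$. So $\varphi'=\pm\varphi$ at every point, and the sign is constant because $U$ is connected.
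\end{proof}

\end{document}
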